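\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}

\let\leq=\leqslant
\let\geq=\geqslant
\let\epsilon=\varepsilon
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\U}{\boldsymbol{U}}
\newcommand{\Fm}{\boldsymbol{Fm}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\Su}{\widetilde{\boldsymbol{\Omega}}}
\newcommand{\ModS}{\mathsf{Mod}^{\equiv}}
\newcommand{\Lei}{\mathrm{Lei}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Fg}{\mathrm{Fg}}
\newcommand{\Con}{\mathrm{Con}\,}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cl}[1]{\mathsf{#1}}
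\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Fact}{Fact}
\theoremstyle{remark}
\newtheorem{problem}{\bf Problem}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Leibniz classes and the Leibniz operator]{Leibniz classes and the behaviour of\\ the Leibniz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jansana and Moraschini asked how Leibniz classes are related to the behaviour of the Leibniz operator. We show that the operator determines interpretability between logics up to parameters, and determines it exactly when taken together with one automorphism. We then study the Leibniz classes of logics with theorems that are defined by universal order-theoretic laws of the operator. There is a proper class of them, but exactly five consist of protoalgebraic or of truth-equational logics, and there is a greatest proper one, detected by a law on chains of four filters. Among these classes, that of protoalgebraic logics is completely meet-prime. Explicit Leibniz conditions for truth-equational and parametrically truth-equational logics are also obtained.
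\end{abstract}

\maketitle

\section{Introduction}

The name \textit{Leibniz hierarchy} is attached to two different objects. The older one is a short list of classes of propositional logics, found one at a time and characterized by properties of the Leibniz operator $F \mapsto \Om F$ on deductive filters \cite{AFJ16,Cz01,Font16}. For instance, a logic is protoalgebraic when this operator is monotone \cite{BP86}, truth-equational when it is completely order-reflecting \cite{Ra06}, and weakly algebraizable when it is both \cite{CJ00}. The newer object is the lattice of all \textit{Leibniz classes} of Jansana and Moraschini \cite{JM1,JM2}. These are the classes of logics that are closed upwards under interpretability and closed under non-indexed products of sets. They include the main items of the old list, but they are not defined by properties of the operator. Accordingly, \cite[Problem 2]{JM2} asks for a precise relation between Leibniz classes and the behaviour of the Leibniz operator. The aim of this paper is to supply one.

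The answer depends on how much of the operator we are allowed to see. Suppose first that we see it concretely, as a map from subsets to partitions of a set, and forget the operations of the algebra. We prove that this information determines interpretability up to parameters, and that remembering a single automorphism determines it exactly (Theorem \ref{Thm:frames}). Every Leibniz class can therefore be described in these terms (Corollary \ref{Cor:frames}).

Suppose next that we see only the inclusions that hold between intersections of filters, and between intersections of their Leibniz congruences. We call a class of logics with theorems \textit{order-definable} when it is defined by universal sentences, of any length, about these inclusions. All Horn laws of a certain shape define order-definable Leibniz classes (Theorem \ref{Thm:Horn}), much as congruence identities give rise to Maltsev conditions in the work of Pixley and Wille \cite{Pi72,Wi70}. Our main results go in the opposite direction, and concern arbitrary laws.

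The old list turns out to be almost complete in the region where it was drawn up. Exactly five order-definable Leibniz classes consist of protoalgebraic or of truth-equational logics: the inconsistent, weakly algebraizable, protoalgebraic, and truth-equational logics, and one new class, whose members we call quasi-assertional (Theorem \ref{Thm:five}). Outside this region there is a proper class of order-definable Leibniz classes (Theorem \ref{Thm:proper}). Nevertheless, there is a weakest non-trivial law. For every logic $\vdash$ with theorems, either all logics above $\vdash$ satisfy
\begin{equation}\label{Eq:four}
\text{if } F \subseteq G \subseteq H \subseteq K,\ \ \Om F = \Om H, \text{ and } \Om G = \Om K, \text{ then } \Om F \subseteq \Om G,
\end{equation}
or every order-theoretic behaviour of any logic with theorems occurs in some logic above $\vdash$ (Theorem \ref{Thm:weakest}). Thus (\ref{Eq:four}) has a role comparable to that of the terms of Taylor \cite{Ta77} and Ol\v{s}\'ak \cite{Ol17} among idempotent Maltsev conditions. Moreover, while protoalgebraic logics are meet-reducible among all Leibniz classes \cite[Thm.\ 6.3]{JM2}, they are completely meet-prime among the order-definable ones (Corollary \ref{Cor:prime}). This supports their traditional status as a primitive notion.

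The main tool is a method for expanding a logic so that prescribed congruences become Leibniz congruences (Lemma \ref{Lem:gates}). Its starting point is the use of large expansions of matrices in \cite[Sec.\ 5]{JM2}. The expansions built there are equivalential, which keeps their reduced models under control. Ours cannot in general be even protoalgebraic, and need a different argument. In the last section we solve the other problem left open in \cite{JM2}, by exhibiting Leibniz conditions for truth-equational and parametrically truth-equational logics (Theorem \ref{Thm:truth}).

\section{Leibniz pairs}

Our terminology is that of \cite{JM1,JM2}, whose results are numbered here as in their arXiv versions. Languages have no nullary symbols, so a \textit{constant} is a constant unary operation. By a \textit{filter} we mean a deductive filter. A congruence is \textit{compatible} with a set $F$, and $F$ with it, when $F$ is a union of its blocks. The Leibniz congruence $\Om^{\A} F$ is the largest congruence of $\A$ compatible with $F$, and the Suszko congruence $\Su^{\A}_{\vdash} F$ is the intersection of the congruences $\Om^{\A} G$ for the filters $G \supseteq F$. Indices are dropped when no confusion can arise. We use the following standard facts freely \cite{Font16}:
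\begin{enumerate}[(a)]
\item $\pair{a,b} \in \Om F$ iff no unary polynomial sends exactly one of $a, b$ into $F$, and $\pair{a,b} \in \Su F$ iff $\Fg(F, p(a)) = \Fg(F, p(b))$ for all unary polynomials $p$;
\item if $h \colon \A \to \B$ is a surjective homomorphism and $G \subseteq B$, then $G$ is a filter iff so is $h^{-1}G$, and $\Om h^{-1}G = h^{-1}\Om G$.
\end{enumerate}

The class $\ModS(\vdash)$ consists of the models $\pair{\A,F}$ of $\vdash$ in which $\Su F$ is the identity. A translation $\btau$ of the connectives of $\vdash_0$ into formulas of $\vdash$ is an \textit{interpretation} if $\pair{\A^{\btau},F} \in \ModS(\vdash_0)$ for all $\pair{\A,F} \in \ModS(\vdash)$. If there is one, we write ${\vdash_0} \leq {\vdash}$ and say that $\vdash$ is \textit{above} $\vdash_0$. The $n$-ary connectives of the non-indexed product $\bigotimes_i {\vdash_i}$ are the sequences of $n$-ary formulas of the factors, and they act coordinatewise on $\bigotimes_i \A_i$. This logic is induced by the non-indexed products of members of the classes $\ModS(\vdash_i)$, and is the infimum of its factors \cite[Thm.\ 4.6]{JM1}. A class of logics is a Leibniz class iff it is closed upwards and under non-indexed products of sets \cite[Thm.\ 2.2]{JM2}.

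We shall work with the closure of the graph of the Leibniz operator under intersections.

\begin{Definition}
A \textit{Leibniz pair} of $\vdash$ on $\A$ is a pair of the form $\pair{\bigcap \XX, \bigcap \{ \Om X \colon X \in \XX\}}$, where $\XX$ is a set of filters of $\vdash$ on $\A$. The set of these pairs is denoted by $\Lei_{\vdash}(\A)$.
\end{Definition}

For a filter $F$, both $\pair{F, \Su F}$ and $\pair{F, \Om F}$ are Leibniz pairs, and every Leibniz pair $\pair{F,\theta}$ satisfies $\Su F \subseteq \theta \subseteq \Om F$.

\begin{Lemma}\label{Lem:pairs}
Let $\vdash$ and $\vdash_0$ be logics.
\benroman
\item $\pair{F,\theta} \in \Lei_{\vdash}(\A)$ iff $\theta$ is a congruence compatible with $F$ and $\pair{\A/\theta, F/\theta} \in \ModS(\vdash)$.
\item Leibniz pairs are closed under componentwise intersections, and under preimages by surjective homomorphisms.
\item If $\pair{H,\theta}$ is a Leibniz pair and $G$ is a filter compatible with $\theta$, then $\pair{G \cap H, \theta}$ is a Leibniz pair.
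\item A translation $\btau$ interprets $\vdash_0$ into $\vdash$ iff $\Lei_{\vdash}(\A) \subseteq \Lei_{\vdash_0}(\A^{\btau})$ for every $\A$.
\eroman
\end{Lemma}

\begin{proof}
Observe that $\pair{F,\theta}$ is a Leibniz pair exactly when $F$ is a filter compatible with $\theta$, and $\theta$ is the intersection of the congruences $\Om G$ for the filters $G \supseteq F$ compatible with $\theta$. These $G$ are the preimages of the filters on $\A/\theta$ that extend $F/\theta$. This gives (i), and (iv) follows from (i). Condition (ii) is clear from (b). For (iii), intersect $\pair{H,\theta}$ with $\pair{G,\Om G}$.
\end{proof}

\begin{Lemma}\label{Lem:products}
Let $\{ {\vdash_i} \colon i \in I\}$ be logics with theorems, $\vdash$ their non-indexed product, and $\A$ a subalgebra of $\bigotimes_i \A_i$ that projects onto every factor.
\benroman
\item The filters of $\vdash$ on $\A$ are the sets $A \cap \prod_i F_i$, where $F_i$ is a filter of $\vdash_i$ on $\A_i$.
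\item $\Om(A \cap \prod_i F_i) = A^2 \cap \prod_i \Om F_i$. Hence the Leibniz pairs on $\A$ are the restrictions of the products of Leibniz pairs on the factors.
\item $A \cap \prod_i F_i \subseteq A \cap \prod_i G_i$ iff $F_i \subseteq G_i$ for all $i$, whenever $F_i$ and $G_i$ are filters. The same holds for restrictions of products of congruences.
\eroman
\end{Lemma}

\begin{proof}
Choose theorems $\top_i(x)$ of $\vdash_i$. Their sequence is a theorem of $\vdash$, so all filters involved are non-empty. The set $\prod_i F_i$ is a filter, being the preimage of the filter $\prod_i F_i/\Om F_i$ on $\bigotimes_i \A_i/\Om F_i$, and so is its restriction to $A$. The other half of (i) is \cite[Lem.\ 5.3]{JM2}.

In (ii) the inclusion from right to left is clear. Suppose that $a, b \in A$ and that a polynomial $\varphi(x,\vec{c}\,)$ of $\A_i$ sends exactly one of $a(i), b(i)$ into $F_i$. Lift $\vec{c}$ to $A$, and use the connective with $\varphi$ in coordinate $i$ and $\top_j(x)$ in every other coordinate $j$. The resulting polynomial sends exactly one of $a, b$ into $\prod_i F_i$.

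Lastly, if $a, b \in A$, the element that agrees with $a$ at $i$ and with $b$ elsewhere belongs to $A$, because sequences of variables are connectives. Hence $A \cap \prod_i F_i$ projects onto each $F_i$, and likewise for congruences. This proves (iii).
\end{proof}

We also need a variant of the L\"owenheim--Skolem argument of \cite[Lem.\ 2.9]{JM1}.

\begin{Lemma}\label{Lem:LS}
Let $\vdash$ be a logic, $\pair{\A,F}$ a matrix in its language, and $\lambda \geq \vert Fm(\vdash)\vert$. There is a set $O$ of at most $\lambda$ finitary operations on $A$ such that every subalgebra $\B$ of $\A$ closed under $O$ satisfies $\Om^{\B}(F \cap B) = B^2 \cap \Om^{\A}F$ and
\[
\pair{\B, F \cap B} \in \ModS(\vdash) \Longleftrightarrow \pair{\A,F} \in \ModS(\vdash).
\]
\end{Lemma}

\begin{proof}
For every formula $\varphi(x,\vec{z}\,)$, put into $O$ binary operations that choose from $a, b$ a tuple $\vec{c}$ with exactly one of $\varphi(a,\vec{c}\,), \varphi(b,\vec{c}\,)$ in $F$, if there is such a tuple. This secures the equality. For the equivalence we have three cases.

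If $\pair{\A,F} \in \ModS(\vdash)$, add operations that choose in the same way a tuple $\vec{c}$ such that some filter $G \supseteq F$ contains exactly one of the two values. This suffices, as $G \cap B$ is a filter on $\B$. If $F$ is not a filter, add as constants the values of an assignment refuting a rule of $\vdash$.

In the remaining case $F$ is a filter and $\pair{a,b} \in \Su F$ for some $a \neq b$. Add $a$ and $b$ as constants. For all $\varphi$ and $\vec{c}$, the elements $\varphi(a,\vec{c}\,)$ and $\varphi(b,\vec{c}\,)$ generate the same filter over $F$. By \cite[Lem.\ 2.1]{JM1} this is already so in a subalgebra of size $\leq \lambda$ containing $a, b, \vec{c}$, and then in every larger subalgebra. Add $\lambda$ operations that enumerate this subalgebra as a function of $\vec{c}$. Then $\pair{a,b} \in \Su^{\B}(F \cap B)$.
\end{proof}

\section{Interpretations and Leibniz frames}

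In this section we show that the concrete behaviour of the Leibniz operator determines the position of a logic in the poset of all logics.

\begin{Definition}
A \textit{Leibniz frame} of $\vdash$ is a triple $\pair{A, \sigma, \mathcal{P}}$ such that, for some algebra $\A$ with universe $A$, the map $\sigma$ is an automorphism of $\A$ and $\mathcal{P} \subseteq \Lei_{\vdash}(\A)$. The class of these frames is denoted by $\Fr(\vdash)$, and the subclass in which $\sigma$ is the identity by $\Fr_0(\vdash)$.
\end{Definition}

A frame is just a set with a permutation and a family of subsets and partitions. It records neither the language nor the operations.

Let $P$ be a set of variables, regarded as parameters. Suppose that $\btau$ assigns to every $n$-ary connective of $\vdash_0$ a formula $t(x_1, \dots, x_n, \vec{p}\,)$ of $\vdash$ with $\vec{p}$ in $P$. Every map $v \colon P \to A$ then turns an $\LL_{\vdash}$-algebra $\A$ into an $\LL_{\vdash_0}$-algebra $\A^{\btau,v}$. We call $\btau$ an \textit{interpretation with parameters} if $\pair{\A^{\btau,v},F} \in \ModS(\vdash_0)$ for all $\pair{\A,F} \in \ModS(\vdash)$ and all $v$.

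\begin{Theorem}\label{Thm:frames}
Let $\vdash_0$ and $\vdash$ be logics.
\benroman
\item ${\vdash_0} \leq {\vdash}$ if and only if $\Fr(\vdash) \subseteq \Fr(\vdash_0)$.
\item $\vdash_0$ has an interpretation with parameters into $\vdash$ if and only if $\Fr_0(\vdash) \subseteq \Fr_0(\vdash_0)$.
\eroman
\end{Theorem}

The ``only if'' parts follow from Lemma \ref{Lem:pairs}(i, iv). For the converses, set $\lambda \coloneqq \vert Fm(\vdash_0)\vert + \vert Fm(\vdash)\vert$ and take a set $Z$ of $\lambda^{+}$ variables. Let $\T$ be the algebra of formulas over $Z$ modulo the identities that hold in the algebras underlying $\ModS(\vdash)$. We fix a representing formula for each element of $T$, so that we can speak of the variables occurring in it. Under either hypothesis there is an $\LL_{\vdash_0}$-algebra $\B$ with universe $T$ such that $\Lei_{\vdash}(\T) \subseteq \Lei_{\vdash_0}(\B)$. In particular,
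\begin{equation}\label{Eq:star}
\pair{h^{-1}F, \ker h} \in \Lei_{\vdash_0}(\B) \text{ whenever } \pair{\C,F} \in \ModS(\vdash) \text{ and } h \colon \T \to \C \text{ is onto.}
\end{equation}

\begin{Fact}\label{Fact:kernel}
If an endomorphism $s$ of $\T$ moves only finitely many variables, then $\ker s \in \Con \B$.
\end{Fact}

\begin{proof}
Suppose that $s(a) \neq s(b)$. There are $\pair{\C,F} \in \ModS(\vdash)$ and $g \colon \T \to \C$ with $gs(a) \neq gs(b)$, and by Lemma \ref{Lem:LS} we may assume that $\vert C\vert \leq \lambda$. By redefining $g$ on variables that are fixed by $s$ and do not occur in $s(a)$ or $s(b)$, we can make $gs$ surjective. By (\ref{Eq:star}), $\ker gs$ is a congruence of $\B$. It contains $\ker s$ and omits $\pair{a,b}$. Thus $\ker s$ is an intersection of congruences of $\B$.
\end{proof}

The next step is a form of affine completeness. Congruence preserving functions on free algebras are a classical subject \cite{ACG22,KP01}, and we claim no novelty for the idea.

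\begin{Fact}\label{Fact:polynomial}
Every basic operation $f$ of $\B$ is a polynomial of $\T$.
\end{Fact}

\begin{proof}
Let $f$ be $n$-ary, and choose pairwise disjoint $n$-tuples $\vec{x}_k$ $(k \in \omega)$ of distinct variables. Write $f(\vec{x}_k) = t_k(\vec{x}_k, \vec{p}_k)$, where $\vec{p}_k$ lists the other variables that occur. Consider $\vec{a} \in T^n$. For all large $k$, no variable of $\vec{x}_k$ occurs in $\vec{a}$ or $f(\vec{a})$. Then the endomorphism $s$ that sends $\vec{x}_k$ to $\vec{a}$ and fixes all other variables also fixes $\vec{a}$ and $f(\vec{a})$. By Fact \ref{Fact:kernel},
\begin{equation}\label{Eq:limit}
f(\vec{a}) = s(f(\vec{a})) = s(f(\vec{x}_k)) = t_k(\vec{a},\vec{p}_k) \text{ for all large } k.
\end{equation}
As $Z$ is uncountable, there is an $n$-tuple $\vec{y}$ of distinct variables disjoint from all the $\vec{p}_k$. Write $f(\vec{y}\,) = t(\vec{y},\vec{p}\,)$ with $\vec{p}$ disjoint from $\vec{y}$. By (\ref{Eq:limit}), $t_k(\vec{y},\vec{p}_k) = t(\vec{y},\vec{p}\,)$ for all large $k$. Substituting $\vec{a}$ for $\vec{y}$ and using (\ref{Eq:limit}) again, we get $f(\vec{a}) = t(\vec{a},\vec{p}\,)$ for every $\vec{a}$.
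\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:frames}]
(ii): Fact \ref{Fact:polynomial} yields a translation $\btau$ with a set $P \subseteq Z$ of at most $\lambda$ parameters. Consider $\pair{\A,F} \in \ModS(\vdash)$ and $v \colon P \to A$. We have to show that $\pair{\A^{\btau,v},F} \in \ModS(\vdash_0)$. Apply Lemma \ref{Lem:LS} to both matrices, and pass to a subalgebra of size $\leq \lambda$ that contains $v[P]$ and is closed under both sets of operations. This reduces the problem to the case $\vert A \vert \leq \lambda$. Then $v$ extends to a surjective homomorphism $h \colon \T \to \A$, which is also a homomorphism from $\B$ to $\A^{\btau,v}$. We conclude by (\ref{Eq:star}) and Lemma \ref{Lem:pairs}(i).

(i): Let $\sigma$ be the automorphism of $\T$ induced by a permutation of $Z$ without finite orbits. Now we can choose $\B$ so that $\sigma$ is an automorphism of $\B$ as well. If $f = t(\cdot,\vec{p}\,)$ is a basic operation of $\B$, then $f$ commutes with $\sigma^m$, whence $t(\vec{x},\vec{p}\,) = t(\vec{x},\sigma^m\vec{p}\,)$ for all $m$. Take $m$ such that $\sigma^m\vec{p}$ is disjoint from $\vec{p}$, and take variables $\vec{x}$ disjoint from both tuples. Substituting $\vec{a}$ for $\vec{x}$, and $a_1$ for each variable of $\vec{p}$, we get
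\[
t(\vec{a}, a_1, \dots, a_1) = t(\vec{a},\sigma^m\vec{p}\,) = f(\vec{a}).
\]
So $f$ is a term operation of $\T$, and the proof of (ii) applies with $P = \emptyset$.
\end{proof}

\begin{Corollary}\label{Cor:frames}
A class $\K$ of logics is a Leibniz class if and only if it is closed under non-indexed products of sets and contains every logic $\vdash$ such that $\Fr(\vdash) \subseteq \Fr(\vdash_0)$ for some ${\vdash_0} \in \K$. Moreover, every strong Leibniz class consists of the logics whose Leibniz frames all lie in a fixed class of frames.
\end{Corollary}

\begin{Remark}
The automorphism cannot be omitted. Let $\vdash$ be the logic with no connectives and no rules, and let $\vdash_0$ have one unary connective $c$ and the rule $c(x) \rhd c(y)$. Sending $c(x)$ to a parameter is an interpretation with parameters. However, ${\vdash_0} \nleq {\vdash}$, because $x \nvdash y$. \qed
\end{Remark}

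\section{Order-definable classes}

From here to the end of Section \ref{Sec:hierarchy}, \textit{all logics are assumed to have theorems}. We write $\cl{Thrms}$, $\cl{Proto}$, $\cl{Truth}$, $\cl{Asrt}$, and $\cl{Inc}$ for the classes of all such logics and of protoalgebraic, truth-equational, assertional, and inconsistent logics. The class of weakly algebraizable logics is $\cl{WAlg} = \cl{Proto} \cap \cl{Truth}$.

\begin{Definition}
Consider the formal inclusions
\[
\bigcap_{j \in J} X_j \subseteq X_i \quad \text{ and } \quad \bigcap_{j \in J} \Om X_j \subseteq \Om X_i \qquad (i \in I,\ J \subseteq I).
\]
The \textit{pattern} of a family $\{F_i \colon i \in I\}$ of filters of $\vdash$ on an algebra is the set of the inclusions that are true of it. We say that this pattern \textit{occurs} in $\vdash$. A \textit{law} is a possibly infinite Boolean combination of formal inclusions, and $\vdash$ \textit{satisfies} it when it is true of every family of filters on every algebra. A class of logics is \textit{order-definable} if it consists of the logics that satisfy some class of laws.
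\end{Definition}

A law can forbid any given pattern. Consequently, $\K$ is order-definable exactly when it contains every logic all of whose patterns occur in members of $\K$. It is also clear that intersections of order-definable Leibniz classes are again such.

A law need not be preserved upwards. To obtain laws that are, we quantify over Leibniz pairs, as is implicitly done in Raftery's notion of complete order-reflection.

\begin{Definition}
A \textit{basic relation} between Leibniz pairs $\pair{F_i,\theta_i}$ $(i \in I)$ on an algebra is a statement of one of the forms
\[
\bigcap_{j \in J} F_j \subseteq F_i, \qquad \bigcap_{j \in J} \theta_j \subseteq \theta_i, \qquad \bigcap_{j \in J} \theta_j \text{ is compatible with } F_i.
\]
A \textit{Horn law} asserts that, for every family of Leibniz pairs on any algebra, a given set of basic relations implies a given basic relation.
\end{Definition}

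Every filter is the first component of a Leibniz pair, so Horn laws can also mention filters on their own.

\begin{Theorem}\label{Thm:Horn}
Every class of Horn laws defines an order-definable Leibniz class.
\end{Theorem}

\begin{proof}
Suppose that a Horn law fails on $\A$. Each pair involved comes from a set of filters on $\A$. The pattern of the family of all filters on $\A$ tells us which filter is the intersection of each of these sets, and which basic relations hold between the pairs. So the Horn law fails in every logic in which this pattern occurs. This proves order-definability.

Basic relations do not refer to the operations, so Horn laws are preserved upwards by Lemma \ref{Lem:pairs}(iv). Finally, let $\vdash$ be the non-indexed product of logics $\vdash_i$ that satisfy a Horn law, and consider Leibniz pairs of $\vdash$ on $\A$. Their congruences all contain the Suszko congruence of the least filter, and factoring it out does not affect basic relations. After doing so, $\A$ underlies a member of $\ModS(\vdash)$ with a non-empty filter. By \cite[Prop.\ 4.5]{JM1} it is then isomorphic to an algebra as in Lemma \ref{Lem:products}. By that lemma, the pairs are restrictions of products of Leibniz pairs, and a basic relation holds iff it holds in every coordinate. (For the third form, recall that $\theta$ is compatible with $F$ iff $\theta \subseteq \Om F$.) Hence $\vdash$ satisfies the Horn law.
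\end{proof}

\begin{Example}
The class $\cl{Inc}$ is defined by the Horn law $F \subseteq G$ with no premises. Monotonicity and complete order-reflection of $\Om$, which define $\cl{Proto}$ \cite{BP86} and $\cl{Truth}$ \cite{Ra06}, amount to the following Horn laws about a Leibniz pair $\pair{F,\theta}$ and a filter $G$:
\begin{enumerate}
\item[(P)] if $F \subseteq G$, then $\theta$ is compatible with $G$;
\item[(T)] if $\theta$ is compatible with $G$, then $F \subseteq G$.
\end{enumerate}
In particular, for filters $R$ and $X$ of a truth-equational logic,
\begin{equation}\label{Eq:TE}
R \subseteq X \Longleftrightarrow \Su R \subseteq \Om X.
\end{equation}
\end{Example}

Two further Horn laws will be important.

\begin{Definition}
Consider the following conditions on filters $F, G, H$ on an algebra.
\begin{enumerate}
\item[(Q)] Let $\pair{F,\gamma}$ and $\pair{H,\eta}$ be Leibniz pairs and $G \subseteq H$. If $\gamma$ is compatible with $H$ and $\gamma \cap \eta$ is compatible with $G$, then $\gamma$ is compatible with $G$.
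\item[(W)] Let $\pair{H,\theta}$ and $\pair{H,\eta}$ be Leibniz pairs and $F \subseteq G \subseteq H$. If $\theta$ is compatible with $F$ and $\eta$ is compatible with $G$, then $\theta$ is compatible with $G$.
\end{enumerate}
A logic is \textit{quasi-assertional} if it is truth-equational and satisfies (Q), and \textit{weakly monotone} if it satisfies (W). The corresponding order-definable Leibniz classes are denoted by $\cl{QAsrt}$ and $\cl{WMon}$.
\end{Definition}

\begin{Proposition}\label{Prop:examples}
The following conditions hold:
\benroman
\item $\cl{WAlg} \cup \cl{Asrt} \subseteq \cl{QAsrt}$, and $\cl{WAlg} \subsetneq \cl{QAsrt} \subsetneq \cl{Truth}$.
\item Weakly monotone logics satisfy \textup{(\ref{Eq:four})}, but some logics do not.
\eroman
\end{Proposition}

\begin{proof}
(i): In a protoalgebraic logic the premises of (Q) give $\gamma \subseteq \Om H = \eta$, so (Q) holds. An assertional logic is truth-equational, and in it $H$ is a block of $\eta$. So if $u \in G$ and $\pair{u,v} \in \gamma$, then $u, v \in H$, whence $\pair{u,v} \in \gamma \cap \eta$ and $v \in G$. As there are non-protoalgebraic assertional logics \cite[Ex.\ 7]{Ra06}, we get $\cl{WAlg} \neq \cl{QAsrt}$.

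Now consider the logic with unary connectives $s$ and $p$ determined by the rules
\[
\emptyset \rhd s(x) \qquad x, \varphi(x) \rhd \varphi(s(x)) \qquad x, \varphi(s(x)) \rhd \varphi(x),
\]
where $\varphi$ ranges over unary formulas. The equation $x \approx s(x)$ shows that it is truth-equational. On $\{0,1,2\} \times \{0,1\}$ define $s\pair{i,j} \coloneqq \pair{0,j}$ and $p\pair{i,j} \coloneqq \pair{2,j}$, and let $L_i \coloneqq \{i\} \times \{0,1\}$. Every superset of $L_0$ is a filter. Set
\[
G \coloneqq L_0 \cup \{\pair{1,0}\}, \quad H \coloneqq L_0 \cup L_1, \quad K \coloneqq H \cup \{\pair{2,0}\}.
\]
The congruence $\gamma \coloneqq \Om L_0 \cap \Om H$ has blocks $L_0, L_1, L_2$, and $\pair{L_0,\gamma}$ is a Leibniz pair. Because of $p$, the congruence $\Om K$ relates no elements with different second coordinates, so $\gamma \cap \Su H$ is the identity. Since $\gamma$ is compatible with $H$ but not with $G$, condition (Q) fails.

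(ii): Given the premises of (\ref{Eq:four}), apply (W) to $\theta \coloneqq \Om H$ and $\eta \coloneqq \Om H \cap \Om K$. For a counterexample, take the logic with two unary connectives $\top$ and $s$ whose only rule is $\emptyset \rhd \top(x)$. Interpret them on $\mathbb{Z}_6$ as $0$ and $x + 1$. Along the chain of filters
\[
\{0,3\} \subseteq \{0,1,3\} \subseteq \{0,1,3,4\} \subseteq \{0,1,2,3,4\}
\]
the Leibniz congruence is alternately congruence modulo $3$ and the identity.
\end{proof}

\section{Realizing patterns}

Our goal in this section is a method for making a pattern of one logic occur above another. It is easy to add operations that shrink Leibniz congruences. The difficulty is to ensure that the resulting logic lies above the original one, as this is a condition on all of its reduced models. The next lemma isolates operations for which this can be done.

A \textit{gate} on an algebra $\A$ is a triple $\pair{u,v,\delta}$ with $\delta \in \Con\A$ and $\pair{u,v} \in A^2 \smallsetminus \delta$.

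\begin{Lemma}\label{Lem:gates}
Let $\vdash$ be a logic, $\mathcal{G}$ a set of gates on $\A$, and $\mathcal{M}$ a set of pairs $\pair{X,\theta}$ in which $X$ is a filter on $\A$ and $\theta$ is a congruence compatible with $X$. Suppose that for every $\pair{X,\theta} \in \mathcal{M}$:
\benroman
\item if $\pair{u,v,\delta} \in \mathcal{G}$ and $\pair{u,v} \notin \theta$, then $\theta \subseteq \delta$ and $\pair{Y,\delta} \in \Lei_{\vdash}(\A)$ for some $Y \supseteq X$;
\item $\Om^{\A}X \cap \bigcap \{ \delta \colon \pair{u,v,\delta} \in \mathcal{G},\ u \in X,\ v \notin X \} \subseteq \theta$.
\eroman
Then there are a logic ${\vdash'} \geq {\vdash}$ and an expansion $\A'$ of $\A$ such that, for every $\pair{X,\theta} \in \mathcal{M}$, the set $X$ is a filter of $\vdash'$ on $\A'$ and $\Om^{\A'}X = \theta$.
\end{Lemma}

\begin{proof}
Given a gate $g = \pair{u,v,\delta}$, a \textit{$g$-operation} is a map $A^n \to \{u,v\}$ whose value depends only on the $\delta$-blocks of its arguments. Let $\A'$ be the expansion of $\A$ by all constants and all $g$-operations for $g \in \mathcal{G}$.

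Consider $\pair{X,\theta} \in \mathcal{M}$. By (i), $\theta$ is a congruence of $\A'$, so $\theta \subseteq \Om^{\A'}X \subseteq \Om^{\A}X$. If $g = \pair{u,v,\delta} \in \mathcal{G}$ has $u \in X$ and $v \notin X$, the unary $g$-operations show that $\Om^{\A'}X \subseteq \delta$. By (ii) we obtain $\Om^{\A'}X = \theta$.

Let $\kappa$ be at least $\vert Fm(\vdash)\vert$ and the size of the language of $\A'$. Let $\vdash'$ be the logic in $\kappa$ variables induced by the matrices $\pair{\A',X}$ with $\pair{X,\theta} \in \mathcal{M}$. It remains to prove that ${\vdash} \leq {\vdash'}$. By Lemma \ref{Lem:pairs} it suffices to show that the $\LL_{\vdash}$-reduct of every reduced model $\pair{\M,E}$ of $\vdash'$ belongs to $\ModS(\vdash)$. By Lemma \ref{Lem:LS}, applied to this model and to its reduct, we may assume that $\vert M \vert \leq \kappa$. Then $\pair{\M,E}$ is isomorphic to $\pair{\Fm'/\Omega', \Gamma/\Omega'}$, where $\Fm'$ is the formula algebra of $\vdash'$, $\Gamma$ is a theory, and $\Omega' \coloneqq \Om^{\Fm'}\Gamma$. Thus our task is to prove
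\begin{equation}\label{Eq:goal}
\pair{\Gamma,\Omega'} \in \Lei_{\vdash}(\Fm), \text{ where $\Fm$ is the $\LL_{\vdash}$-reduct of $\Fm'$.}
\end{equation}

By the definition of $\vdash'$, we have $\Gamma = \bigcap_{k \in K} h_k^{-1}X_k$ for some homomorphisms $h_k \colon \Fm' \to \A'$ and pairs $\pair{X_k,\theta_k} \in \mathcal{M}$. Each $h_k$ is onto, thanks to the constants. Call a gate $\pair{u,v,\delta} \in \mathcal{G}$ \textit{open at $k$} if $\pair{u,v} \notin \theta_k$ and $\Omega' \subseteq h_k^{-1}\delta$. Define
\[
\rho \coloneqq \Om^{\Fm}\Gamma \cap \bigcap \{ h_k^{-1}\delta \colon k \in K \text{ and } \pair{u,v,\delta} \text{ is open at } k \}.
\]
Clearly $\Omega' \subseteq \rho$. By (i), each $h_k^{-1}\delta$ in the display is the congruence of a Leibniz pair of $\vdash$ whose filter contains $\Gamma$. Hence $\pair{\Gamma,\rho} \in \Lei_{\vdash}(\Fm)$. So (\ref{Eq:goal}) will follow once we know that $\rho$ is preserved by the new operations, for then $\rho = \Omega'$.

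Let $f$ be a new operation, let $\vec{\varphi}$ and $\vec{\varphi}\,'$ be tuples that are componentwise related by $\rho$, and set $w \coloneqq f(\vec{\varphi})$ and $w' \coloneqq f(\vec{\varphi}\,')$. We show that $\pair{w,w'} \in \Omega'$. Otherwise we may assume that $q(w) \in \Gamma$ and $q(w') \notin \Gamma$ for a unary polynomial $q$ of $\Fm'$. Choose $k$ with $h_k(q(w')) \notin X_k$. As $h_k(q(w)) \in X_k$, and $\theta_k$ is a congruence of $\A'$ compatible with $X_k$,
\begin{equation}\label{Eq:differ}
\pair{h_k(w), h_k(w')} \notin \theta_k.
\end{equation}
In particular $f$ is not a constant. So it is a $g$-operation for some $g = \pair{u,v,\delta} \in \mathcal{G}$, and $\pair{u,v} \notin \theta_k$.

We claim that $g$ is open at $k$. For $y \in A$, let $\bar{y}$ be $u$ if $\pair{y,u} \in \delta$, and $v$ otherwise. Consider the $g$-operation
\[
s(y,y',z,z') \coloneqq \begin{cases} \bar{y} & \text{if } \pair{z,z'} \in \delta \\ \bar{y}' & \text{otherwise,} \end{cases}
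\]
and let $\pair{\alpha,\beta} \in \Omega'$. Every $h_j$ sends $w$ and $w'$ into $\{u,v\}$, where $\bar{y} = y$. Therefore $s(w,w',\alpha,\alpha)$ and $w$ have the same image under every $h_j$, whence $q(s(w,w',\alpha,\alpha)) \in \Gamma$. As $\pair{\alpha,\beta} \in \Omega'$, also $q(s(w,w',\alpha,\beta)) \in \Gamma$. If we had $\pair{h_k(\alpha),h_k(\beta)} \notin \delta$, the image of this last formula under $h_k$ would be $h_k(q(w'))$, which is not in $X_k$. This proves the claim.

By the claim, $\rho \subseteq h_k^{-1}\delta$. Since $f$ is a $g$-operation, $h_k(w) = h_k(w')$, contradicting (\ref{Eq:differ}).
\end{proof}

Now fix two logics $\vdash$ and $\vdash_1$, and an $\LL_{\vdash_1}$-algebra $\B$. Let $\FF$ be the set of proper filters of $\vdash_1$ on $\B$, and $\CC$ the set of intersections of non-empty families of congruences $\Om X$ with $X \in \FF$. As filters are non-empty, $B^2 \notin \CC$. The members of $\CC^{+} \coloneqq \CC \cup \{B^2\}$ are the congruences of the Leibniz pairs on $\B$.

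\begin{Definition}
A \textit{probe} $\xi$ consists of an $\LL_{\vdash}$-algebra $\U_\xi$, a set of \textit{tests} $\pair{\epsilon,m} \in \Con\U_\xi \times \CC^{+}$, a map $X \mapsto X^\xi$ from $\FF$ to the filters of $\vdash$ on $\U_\xi$, and a map $\chi \mapsto \chi^\xi$ from $\CC$ to $\Con\U_\xi$. Both maps must preserve intersections of non-empty families. Moreover, for every $X \in \FF$ and $\chi = \Om X$ we require:
\begin{enumerate}
\item[(P1)] $\chi^\xi = \Om(X^\xi) \cap \bigcap \{ \epsilon \colon \pair{\epsilon,m} \text{ is a test and } m \nsubseteq \chi \}$;
\item[(P2)] if $\pair{\epsilon,m}$ is a test and $m \nsubseteq \chi$, then $\pair{Y,\epsilon}$ is a Leibniz pair for some $Y \supseteq X^\xi$.
\end{enumerate}
The probe \textit{exposes} $\pair{m,R} \in \CC^{+} \times \FF$ if it has a test $\pair{\epsilon,k}$ with $k \subseteq m$ and elements $u \in R^\xi$ and $v \notin R^\xi$ such that $\pair{u,v} \notin \epsilon$, and $\pair{u,v} \in \chi^\xi$ for all $\chi \in \CC$ with $k \subseteq \chi$.
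\end{Definition}

\begin{Proposition}\label{Prop:probes}
Suppose that:
\benroman
\item every $\pair{m,R} \in \CC^{+} \times \FF$ with $m \nsubseteq \Om R$ is exposed by some probe;
\item for all $R, X \in \FF$ with $R \nsubseteq X$ there is a probe $\xi$ with $R^\xi \nsubseteq X^\xi$.
\eroman
Then the pattern of every family of filters of $\vdash_1$ on $\B$ occurs in some logic above $\vdash$.
\end{Proposition}

\begin{proof}
Let $N$ be a set of probes witnessing (i) and (ii). The non-indexed product of $N$ copies of $\vdash$ lies above $\vdash$, being an infimum. We apply Lemma \ref{Lem:gates} to this logic and the algebra $\A \coloneqq \bigotimes_{\xi \in N}\U_\xi$, whose filters and Leibniz pairs are described by Lemma \ref{Lem:products}. Define
\[
\Phi X \coloneqq \prod_{\xi \in N} X^\xi, \qquad \Phi\chi \coloneqq \prod_{\xi \in N} \chi^\xi, \qquad \mathcal{M} \coloneqq \{ \pair{\Phi X, \Phi\Om X} \colon X \in \FF \}.
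\]
By (P1), $\Phi\Om X$ is compatible with $\Phi X$. Writing $\pi_\zeta$ for the projections, for $k \in \CC^{+}$ let
\[
\delta_k \coloneqq \bigcap \{ \pi_\zeta^{-1}\epsilon \colon \zeta \in N \text{ and } \pair{\epsilon,m} \text{ is a test of $\zeta$ with } k \subseteq m \}.
\]
For each $\pair{m,R}$ as in (i), choose $\xi \in N$, $\pair{\epsilon,k}$, $u$, and $v$ that expose it. Extend $u$ and $v$ to $\bar{u}, \bar{v} \in A$ by giving them, at every $\zeta \neq \xi$, a common value in the least filter on $\U_\zeta$. Then $\pair{\bar{u},\bar{v},\delta_k}$ is a gate, and
\begin{equation}\label{Eq:gate}
k \subseteq m, \quad \bar{u} \in \Phi R, \quad \bar{v} \notin \Phi R, \quad \pair{\bar{u},\bar{v}} \in \Phi\chi \text{ whenever } k \subseteq \chi \in \CC.
\end{equation}
Let $\mathcal{G}$ be the set of these gates, and consider $X \in \FF$ and $\chi = \Om X$.

If $\pair{\bar{u},\bar{v},\delta_k} \in \mathcal{G}$ and $\pair{\bar{u},\bar{v}} \notin \Phi\chi$, then $k \nsubseteq \chi$. So every test $\pair{\epsilon,m}$ used in the definition of $\delta_k$ has $m \nsubseteq \chi$. By (P1) we get $\Phi\chi \subseteq \delta_k$, and by (P2) the congruence $\delta_k$ belongs to a Leibniz pair whose filter contains $\Phi X$. This is condition (i) of Lemma \ref{Lem:gates}.

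Next let $\pair{\epsilon,m}$ be a test of some $\zeta \in N$ with $m \nsubseteq \chi$. The gate chosen for $\pair{m,X}$ has $\bar{u} \in \Phi X$, $\bar{v} \notin \Phi X$, and $\delta_k \subseteq \pi_\zeta^{-1}\epsilon$. Together with (P1) and $\Om^{\A}\Phi X = \prod_\zeta \Om(X^\zeta)$, this gives condition (ii) of the lemma.

We obtain a logic ${\vdash'} \geq {\vdash}$ with filters $\Phi X$ on an algebra $\A'$ such that $\Om^{\A'}\Phi X = \Phi\Om X$ for all $X \in \FF$. Both maps $\Phi$ preserve intersections of non-empty families. The first reflects inclusions by (ii). If $\chi \in \CC$ and $\chi \nsubseteq \Om X$, then (\ref{Eq:gate}) for $\pair{\chi,X}$ gives $\Phi\chi \nsubseteq \Phi\Om X$. Similarly, (\ref{Eq:gate}) for $\pair{B^2,X}$ shows that $\Phi X \neq A$ and $\Phi\Om X \neq A^2$. Therefore $\Phi$, extended by $\Phi B \coloneqq A$, sends every family of filters on $\B$ to one with the same pattern.
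\end{proof}

\section{The order-definable hierarchy}\label{Sec:hierarchy}

\subsection{Five dichotomies}

The failure of each of our Horn laws supplies enough probes to realize a large class of patterns.

\begin{Theorem}\label{Thm:realization}
In each of the following cases, every pattern that occurs in $\vdash_1$ occurs in some logic above $\vdash$:
\benroman
\item $\vdash$ is consistent and $\vdash_1$ is weakly algebraizable;
\item $\vdash$ is not truth-equational and $\vdash_1$ is protoalgebraic;
\item $\vdash$ is not protoalgebraic and $\vdash_1$ is quasi-assertional;
\item $\vdash$ is truth-equational but not quasi-assertional, and $\vdash_1$ is truth-equational;
\item $\vdash$ is not weakly monotone and $\vdash_1$ is arbitrary.
\eroman
\end{Theorem}

\begin{proof}
We fix $\B$, $\FF$, and $\CC$ as before and verify the hypotheses of Proposition \ref{Prop:probes}.

(i): Take a reduced model $\pair{\U,F}$ of $\vdash$ with $F \neq U$, and let $\Delta$ be the identity on $U$. For $m \in \CC^{+}$, define a probe on $\U$ with the single test $\pair{\Delta,m}$ by
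\[
X^\xi \coloneqq \begin{cases} U & \text{if } m \subseteq \Om X \\ F & \text{otherwise} \end{cases} \qquad \chi^\xi \coloneqq \begin{cases} U^2 & \text{if } m \subseteq \chi \\ \Delta & \text{otherwise.} \end{cases}
\]
The first map preserves intersections because the Leibniz operator of a protoalgebraic logic does. Conditions (P1) and (P2) are clear, and any $u \in F$ and $v \notin F$ expose every $\pair{m,R}$ with $m \nsubseteq \Om R$. If $R \nsubseteq X$, then $\Om R \nsubseteq \Om X$ by (T), so the probe for $m = \Om R$ has $R^\xi \nsubseteq X^\xi$.

(ii): As $\vdash$ is consistent, the probes of case (i) still expose all the required pairs. Since (T) fails in $\vdash$, on some algebra there are a Leibniz pair $\pair{H,\theta}$ and a filter $G$ compatible with $\theta$ such that $H \nsubseteq G$. Replacing $G$ by $G \cap H$, we may assume that $G \subsetneq H$. For $R \in \FF$, let $X^\xi$ be $H$ if $R \subseteq X$ and $G$ otherwise, let $\chi^\xi \coloneqq \theta$ for all $\chi$, and take the single test $\pair{\theta,B^2}$. This is a probe, and $R^\xi \nsubseteq X^\xi$ whenever $R \nsubseteq X$.

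The other three cases have a common outline. We find filters $F \subsetneq G \subseteq H$ of $\vdash$ on an algebra $\U$, and elements $u \in G$ and $v \notin G$. Given $\pair{m,R}$ with $m \nsubseteq \Om R$, let $D$ be the least filter on $\B$ that contains $R$ and is compatible with $m$. Then $R \subsetneq D$, and
\begin{equation}\label{Eq:D}
\text{if } R \subseteq X \text{ and } m \subseteq \Om X, \text{ then } D \subseteq X.
\end{equation}
We define
\[
X^\xi \coloneqq \begin{cases} F & \text{if } R \nsubseteq X \\ G & \text{if } R \subseteq X \text{ and } D \nsubseteq X \\ H & \text{if } D \subseteq X. \end{cases}
\]
This map preserves intersections of non-empty families, and $R^\xi = G$. We shall complete it to a probe that exposes $\pair{m,R}$ by means of $u$ and $v$. This is enough, because if $R \nsubseteq X$, the probe for $\pair{B^2,R}$ has $R^\xi = G \nsubseteq F = X^\xi$. We write $r \coloneqq \Su R$ and $d \coloneqq \Su D$.

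(iii): There are filters $F \subsetneq G$ of $\vdash$ on some $\U$ such that $\theta \coloneqq \Om F$ is not included in $\eta \coloneqq \Om G$. Choose $\pair{u,v} \in \theta$ with $u \in G$ and $v \notin G$, and set $H \coloneqq U$ and $k \coloneqq m \cap d$. We claim that for every $X \in \FF$,
\begin{equation}\label{Eq:Q}
D \subseteq X \Longleftrightarrow R \subseteq X \text{ and } k \subseteq \Om X.
\end{equation}
The implication from left to right is clear. Conversely, if the right hand side holds, then $m \cap d$ is compatible with $X \cap D$. Also, $m$ is compatible with $D$. By (Q), $m$ is compatible with $X \cap D$. As $R \subseteq X \cap D$, we get $D \subseteq X$.

Take the tests $\pair{\theta,r}$ and $\pair{\eta,k}$, and let $\chi^\xi$ be the intersection of the $\epsilon$ such that $\pair{\epsilon,n}$ is a test with $n \nsubseteq \chi$. This map preserves intersections of non-empty families. Let $\chi = \Om X$. By (\ref{Eq:TE}) and (\ref{Eq:Q}), we have $X^\xi = F$ iff $r \nsubseteq \chi$. Furthermore, $X^\xi = G$ implies $k \nsubseteq \chi$, which in turn implies $X^\xi \subseteq G$. Hence $\chi^\xi$ is compatible with $X^\xi$, which gives (P1), and (P2) holds with the pairs $\pair{F,\theta}$ and $\pair{G,\eta}$. Finally, $\pair{u,v} \notin \eta$, and $k \subseteq \chi$ implies $\theta \subseteq \chi^\xi$. So the test $\pair{\eta,k}$ exposes $\pair{m,R}$.

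(iv): Let $\pair{F,\gamma}$, $\pair{H,\eta}$, and $G \subseteq H$ refute (Q) on $\U$. Choose $\pair{u,v} \in \gamma$ with $u \in G$ and $v \notin G$. Since $\gamma \cap \eta$ is compatible with $G$, we have $\pair{u,v} \notin \eta$. By Lemma \ref{Lem:pairs}(iii) we may assume that $F \subseteq H$. Then $\pair{F, \gamma \cap \eta}$ is a Leibniz pair, so $F \subseteq G$ by (T). Moreover $F \neq G$, as $\gamma$ is compatible with $F$. Set $\theta \coloneqq \Om H$ and $\psi \coloneqq \eta \cap \Om G$, so that
\begin{equation}\label{Eq:pentagon}
\gamma \cap \eta \subseteq \psi \subseteq \eta \subseteq \theta \quad \text{ and } \quad \gamma \subseteq \theta.
\end{equation}
Take the tests $\pair{\theta,B^2}$, $\pair{\gamma,r}$, and $\pair{\eta,m}$, and define
\[
\chi^\xi \coloneqq \begin{cases}
\gamma \cap \eta & \text{if } r \nsubseteq \chi \text{ and } m \nsubseteq \chi \\
\gamma & \text{if } r \nsubseteq \chi \text{ and } m \subseteq \chi \\
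\psi & \text{if } r \subseteq \chi \text{ and } d \nsubseteq \chi \\
\eta & \text{if } d \subseteq \chi \text{ and } m \nsubseteq \chi \\
\theta & \text{if } d \subseteq \chi \text{ and } m \subseteq \chi.
\end{cases}
\]
Note that $r \subseteq d$. By (\ref{Eq:TE}) and (\ref{Eq:D}), every $\chi \in \CC$ that contains $r$ and $m$ contains $d$. So the five lines correspond to the five possible sets of true statements among $r \subseteq \chi$, $d \subseteq \chi$, and $m \subseteq \chi$. These sets form a pentagon under inclusion, and intersecting congruences corresponds to intersecting the sets. By (\ref{Eq:pentagon}), the map $\chi \mapsto \chi^\xi$ therefore preserves intersections of non-empty families.

Let $\chi = \Om X$. By (\ref{Eq:TE}), $X^\xi$ is $F$ in the first two lines, $G$ in the third, and $H$ in the last two. In the third line $m \nsubseteq \chi$, so the right hand side of (P1) is $\Om G \cap \theta \cap \eta = \psi$. In the other lines (P1) is immediate. Condition (P2) holds with the pairs $\pair{H,\theta}$, $\pair{F,\gamma}$, and $\pair{H,\eta}$. Since $m \subseteq \chi$ implies $\gamma \subseteq \chi^\xi$, the test $\pair{\eta,m}$ exposes $\pair{m,R}$.

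(v): Let $F \subseteq G \subseteq H$, $\theta$, and $\eta$ refute (W) on $\U$. Replacing $\eta$ by $\eta \cap \theta$, we may assume that $\eta \subseteq \theta$. Then $\eta$ is compatible with all three filters, while $\theta$ is compatible with $F$ and $H$ only. So $F \neq G$, and there is $\pair{u,v} \in \theta \smallsetminus \eta$ with $u \in G$ and $v \notin G$. Take the tests $\pair{\theta,B^2}$ and $\pair{\eta,m}$, and let $\chi^\xi$ be $\theta$ if $m \subseteq \chi$ and $\eta$ otherwise. By (\ref{Eq:D}), $X^\xi \neq G$ when $m \subseteq \Om X$, whence (P1) holds. Condition (P2) holds with $Y = H$, and the test $\pair{\eta,m}$ exposes $\pair{m,R}$.
\end{proof}

An order-definable Leibniz class that contains $\vdash$ contains all logics above it, and hence the logic $\vdash_1$ in each of the five cases. Since every Leibniz class contains $\cl{Inc}$ \cite[Thm.\ 7.3]{JM1}, we obtain the following:

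\begin{Corollary}\label{Cor:dichotomies}
Let $\K$ be an order-definable Leibniz class.
\benroman
\item Either $\K = \cl{Inc}$ or $\cl{WAlg} \subseteq \K$.
\item Either $\K \subseteq \cl{Truth}$ or $\cl{Proto} \subseteq \K$.
\item Either $\K \subseteq \cl{Proto}$ or $\cl{QAsrt} \subseteq \K$.
\item Either $\K \cap \cl{Truth} \subseteq \cl{QAsrt}$ or $\cl{Truth} \subseteq \K$.
\item Either $\K \subseteq \cl{WMon}$ or $\K = \cl{Thrms}$.
\eroman
\end{Corollary}

\subsection{Protoalgebraic and truth-equational logics}

\begin{Theorem}\label{Thm:five}
Exactly five order-definable Leibniz classes are included in $\cl{Proto} \cup \cl{Truth}$, namely
\[
\cl{Inc}, \quad \cl{WAlg}, \quad \cl{Proto}, \quad \cl{QAsrt}, \quad \cl{Truth}.
\]
\end{Theorem}

\begin{proof}
These are order-definable Leibniz classes by Theorem \ref{Thm:Horn}. They are distinct by Proposition \ref{Prop:examples}(i) and the fact that $\cl{Proto} \nsubseteq \cl{Truth}$, witnessed by the local consequence of the modal logic $\mathbf{K}$ \cite{Font16}.

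Let $\K \subseteq \cl{Proto} \cup \cl{Truth}$ be an order-definable Leibniz class. The non-indexed product of a non-protoalgebraic and a non-truth-equational logic lies below both, so it is in neither class. Hence $\K \subseteq \cl{Proto}$ or $\K \subseteq \cl{Truth}$. We use Corollary \ref{Cor:dichotomies}. If both inclusions hold, $\K$ is $\cl{Inc}$ or $\cl{WAlg}$ by (i). If only the first holds, $\K = \cl{Proto}$ by (ii). If only the second holds, $\K$ is $\cl{QAsrt}$ or $\cl{Truth}$ by (iii) and (iv).
\end{proof}

\begin{Corollary}\label{Cor:prime}
The classes $\cl{Proto}$ and $\cl{Truth}$ are completely meet-prime in the lattice of order-definable Leibniz classes.
\end{Corollary}

\begin{proof}
By Corollary \ref{Cor:dichotomies}(iii), an intersection of classes none of which is included in $\cl{Proto}$ contains $\cl{QAsrt}$, and $\cl{QAsrt} \nsubseteq \cl{Proto}$. For $\cl{Truth}$, use part (ii) and $\cl{Proto} \nsubseteq \cl{Truth}$.
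\end{proof}

\begin{Remark}
The Leibniz classes of equivalential, algebraizable, and assertional logics contain consistent logics but not all weakly algebraizable ones \cite{CJ00,Font16}. So none of them is order-definable. This explains why their known characterizations mention homomorphisms or individual elements. By Corollary \ref{Cor:dichotomies}(iii), $\cl{QAsrt}$ is the least order-definable Leibniz class containing $\cl{Asrt}$. \qed
\end{Remark}

\subsection{The weakest law}

Call a law \textit{non-trivial} if some logic fails to satisfy it.

\begin{Theorem}\label{Thm:weakest}
The following conditions are equivalent for a logic $\vdash$:
\benroman
\item $\vdash$ is weakly monotone.
\item Every logic above $\vdash$ satisfies \textup{(\ref{Eq:four})}.
\item Some non-trivial law is satisfied by every logic above $\vdash$.
\eroman
Moreover, $\cl{WMon}$ is the greatest order-definable Leibniz class other than $\cl{Thrms}$.
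\end{Theorem}

\begin{proof}
As $\cl{WMon}$ is closed upwards, (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii) follow from Proposition \ref{Prop:examples}(ii). If (i) fails, then by Theorem \ref{Thm:realization}(v) any pattern refuting a law occurs above $\vdash$, so (iii) fails. The last assertion combines Proposition \ref{Prop:examples}(ii) and Corollary \ref{Cor:dichotomies}(v).
\end{proof}

\subsection{A proper class of classes}

Between the five classes of Theorem \ref{Thm:five} and $\cl{WMon}$ there is much room. For a filter $G$, let $G'$ be the least filter compatible with $\Su G$. Then $G' \subseteq G$, and the map $G \mapsto G'$ is monotone, because so is $\Su$. Set $G^{(0)} \coloneqq G$ and $G^{(\alpha+1)} \coloneqq (G^{(\alpha)})'$, and take intersections at limit ordinals.

\begin{Definition}
For an ordinal $\alpha$, let $\cl{Proto}_\alpha$ be the class of logics whose filters satisfy:
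\[
\text{if } G^{(\alpha)} \subseteq F \subseteq G, \text{ then } \Om F \subseteq \Om G.
\]
\end{Definition}

These classes decrease as $\alpha$ grows. Each contains $\cl{Proto}$, and also $\cl{Truth}$, where $G' = G$.

\begin{Theorem}\label{Thm:proper}
Every $\cl{Proto}_\alpha$ is an order-definable Leibniz class, and $\cl{Proto}_\lambda \subsetneq \cl{Proto}_\alpha$ whenever $\lambda$ is an infinite cardinal and $\alpha < \lambda$.
\end{Theorem}

\begin{proof}
Consider the following Horn law about Leibniz pairs $\pair{F,\theta}$ and $\pair{G_\beta,\psi_\beta}$ for $\beta \leq \alpha$. Suppose that $\psi_\beta$ is compatible with $G_{\beta+1}$ for all $\beta < \alpha$, that $\bigcap_{\beta<\gamma}G_\beta \subseteq G_\gamma$ for all limit $\gamma \leq \alpha$, and that $G_\alpha \subseteq F \subseteq G_0$. Then $\theta$ is compatible with $G_0$. The premises imply $G_0^{(\beta)} \subseteq G_\beta$ by induction, and the first two of them hold for $G_\beta = G_0^{(\beta)}$ and $\psi_\beta = \Su G_\beta$. Hence this law defines $\cl{Proto}_\alpha$, and Theorem \ref{Thm:Horn} applies.

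Now fix $\lambda$. For $a \leq \lambda$ and $\beta < \lambda$, let $a \oplus \beta \coloneqq \min\{a + \beta, \lambda\}$. This equals $\lambda$ only if $a = \lambda$. Let $\A$ be the algebra on the product of ordinal intervals $[0,\lambda] \times [0,\lambda+1]$ with the constant $\top \coloneqq \pair{\lambda,\lambda+1}$ and the operations
\[
\sharp\pair{a,b} \coloneqq \pair{\lambda,a} \qquad
t_\beta(\pair{a,b},\pair{c,d}) \coloneqq \begin{cases} \pair{c,d} & \text{if } c < a \\ \pair{a \oplus \beta, d} & \text{otherwise} \end{cases} \qquad (\beta < \lambda).
\]
Write $D_\beta x$ for $t_\beta(x,x)$, so that $D_\beta\pair{a,b} = \pair{a \oplus \beta, b}$. Let $\vdash$ be the logic induced by the matrices on $\A$ with filters
\[
G_k \coloneqq [k,\lambda] \times \{\lambda+1\} \quad (k \leq \lambda), \qquad K_k \coloneqq [k,\lambda] \times [k+1,\lambda+1] \quad (k < \lambda).
\]
Given intervals $I$ and $J$, let $\pair{I \mid J}$ be the product of the equivalence relations on the two factors whose only possibly non-trivial blocks are $I$ and $J$. For $k < \lambda$, the relations
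\[
\pair{[k+1,\lambda] \mid [0,\lambda]}, \qquad \pair{[k+1,\lambda] \mid [k+1,\lambda+1]}, \qquad \theta \coloneqq \pair{[0,\lambda) \mid [0,\lambda]}
\]
are congruences of $\A$. This is clear for $\sharp$ and for the second coordinate of $t_\beta$. The first coordinate of $t_\beta$ is $\geq k+1$ if $a, c \geq k+1$. It is $c$ if $c \leq k < a$, and $a \oplus \beta$ if $a \leq k < c$. Furthermore, it is $\lambda$ only when $a = c = \lambda$. The three congruences are compatible with $G_k$, $K_k$, and $G_\lambda$ respectively. In each case, if $D_\beta x$ lies in the filter, then the congruence relates $D_{\beta+1}x$ to $\top$. It follows that $\vdash$ validates the last two of the following rules, for all $\gamma \leq \beta < \lambda$ and all formulas $\varphi$. The first four are immediate from the definitions.
\[
\emptyset \rhd \top \qquad x \rhd D_0 x \qquad D_\gamma x \rhd D_\beta x \qquad x, t_\beta(x,y) \rhd y
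\]
\[
D_\beta x, \varphi(\top,\vec{z}\,) \rhd \varphi(D_{\beta+1}x,\vec{z}\,) \qquad D_\beta x, \varphi(D_{\beta+1}x,\vec{z}\,) \rhd \varphi(\top,\vec{z}\,).
\]

We show that ${\vdash} \in \cl{Proto}_\alpha$ for $\alpha < \lambda$. Let $G$ be a filter on any algebra and $u \in G$. By induction, $D_\beta u \in G^{(\beta)}$ for all $\beta < \lambda$. Indeed, if $D_\beta u \in G^{(\beta)}$, the last two rules show that $\Su G^{(\beta)}$ relates $D_{\beta+1}u$ to a value of $\top$, whence $D_{\beta+1}u \in G^{(\beta+1)}$. At limits we use the third rule. Now suppose that $G^{(\alpha)} \subseteq F \subseteq G$ and $\pair{u,v} \in \Om F$. Then $t_\alpha(u,u) \in F$, so $t_\alpha(u,v) \in F \subseteq G$, and $v \in G$. Thus $\Om F \subseteq \Om G$.

It remains to see that ${\vdash} \notin \cl{Proto}_\lambda$. For $k < \lambda$ we have $G_k \subseteq K_k$, so $\Su G_k \subseteq \Om G_k \cap \Om K_k$. Suppose that $\Su G_k$ relates $\pair{a,b} \in G_{k+1}$ to $\pair{c,d}$. Then $d = \lambda+1$. Also $\sharp\pair{a,b} \in K_k$, so $\sharp\pair{c,d} \in K_k$, which means that $c \geq k+1$. Hence $\Su G_k$ is compatible with $G_{k+1}$, and $G_k' \subseteq G_{k+1}$. By induction, $G_1^{(\beta)} \subseteq G_\beta$ for all $\beta \leq \lambda$. So $G_1^{(\lambda)} \subseteq G_\lambda \subseteq G_1$. However, $\theta \subseteq \Om G_\lambda$ relates $\pair{1,\lambda+1} \in G_1$ to $\pair{0,\lambda+1} \notin G_1$.
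\end{proof}

Theorems \ref{Thm:five} and \ref{Thm:weakest} apply to arbitrary laws, and all the classes they produce happen to be defined by Horn laws. We have not been able to decide whether this is a general fact.

\begin{problem}
Is every order-definable Leibniz class defined by Horn laws?
\end{problem}

\section{Leibniz conditions for truth-equational logics}

We now drop the assumption that logics have theorems, and answer \cite[Problem 1]{JM2}. A logic is \textit{parametrically truth-equational} \cite{Mo18} if there is a set of equations $E(x,\vec{z}\,)$ such that, in every $\pair{\A,F} \in \ModS(\vdash)$ with $F \neq \emptyset$, the set $F$ consists of the $a$ that satisfy $E(a,\vec{c}\,)$ for all $\vec{c}$. A logic is truth-equational iff it has this property and has theorems. Both properties define Leibniz classes \cite[Thm.\ 3.12]{JM2}.

\begin{Definition}
For an infinite cardinal $\kappa$, take binary connectives $\delta_\alpha$ and $\epsilon_\alpha$, ternary connectives $p_\alpha$, and $n$-ary connectives $\ast_{n\alpha}$, for $\alpha < \kappa$ and $0 < n \in \omega$. Write
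\[
a_\alpha \coloneqq p_\alpha(x,y,\delta_\alpha(x,y)) \quad \text{ and } \quad b_\alpha \coloneqq p_\alpha(x,y,\epsilon_\alpha(x,y)).
\]
Let $\vdash^\kappa_{\cl{PT}}$ be the logic in countably many variables determined by the following rules, for all $\alpha < \kappa$ and all formulas $\varphi$:
\begin{enumerate}
\item[(T1)] $x, \varphi(\delta_\alpha(x,y),\vec{z}\,) \rhd \varphi(\epsilon_\alpha(x,y),\vec{z}\,)$, and the same with $\delta_\alpha$ and $\epsilon_\alpha$ interchanged;
\item[(T2)] $y, \{ b_\beta \colon \beta < \alpha\} \rhd a_\alpha$;
\item[(T3)] $y, \{ b_\beta \colon \beta < \kappa\} \rhd x$.
\end{enumerate}
The logic $\vdash^\kappa_{\cl{T}}$ has in addition a unary connective $\top$ and the rule $\emptyset \rhd \top(x)$.
\end{Definition}

Rules of the form (T1) go back to \cite{Ra06}, and the use of the spare connectives $\ast_{n\alpha}$ is taken from \cite[Prop.\ 3.3]{JM2}.

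\begin{Theorem}\label{Thm:truth}
The sequences $\{ {\vdash^{\aleph_\alpha}_{\cl{PT}}} \colon \alpha \in \cl{OR}\}$ and $\{ {\vdash^{\aleph_\alpha}_{\cl{T}}} \colon \alpha \in \cl{OR}\}$ are Leibniz conditions. They define the classes of parametrically truth-equational and of truth-equational logics, respectively.
\end{Theorem}

\begin{proof}
Consider $\pair{\A,F} \in \ModS(\vdash^\kappa_{\cl{PT}})$ with $F \neq \emptyset$. If $a \in F$, then (T1) gives $\delta_\alpha(a,c) = \epsilon_\alpha(a,c)$ for all $\alpha$ and $c$. Conversely, assume these equalities and take $c \in F$. By induction and (T2), $b_\alpha(a,c) = a_\alpha(a,c) \in F$ for all $\alpha$, so $a \in F$ by (T3). Thus $\vdash^\kappa_{\cl{PT}}$ is parametrically truth-equational. In the same way $\vdash^\kappa_{\cl{T}}$ is truth-equational. The logics above them inherit these properties.

Now let $\vdash$ be parametrically truth-equational, as witnessed by $E(x,\vec{z}\,)$, and let $\kappa > \omega + \vert\LL_{\vdash}\vert$. We show that ${\vdash^\kappa_{\cl{PT}}} \leq {\vdash}$. Let $\Fm(x,y)$ be the algebra of formulas of $\vdash$ in $x$ and $y$. Let $E^\ast$ be the set of equations obtained from $E$ by substituting such formulas for $\vec{z}$ and possibly interchanging the two sides. We choose formulas of $\vdash$ to interpret $\delta_\alpha$, $\epsilon_\alpha$, and $p_\alpha$ by recursion on $\alpha < \kappa$. Let $\Gamma_\alpha$ be the filter on $\Fm(x,y)$ consisting of the consequences of $y$ and of the formulas $b_\beta$ with $\beta < \alpha$. If possible, choose $\delta_\alpha \approx \epsilon_\alpha$ in $E^\ast$ and $p_\alpha$ so that $a_\alpha \in \Gamma_\alpha$ and $b_\alpha \notin \Gamma_\alpha$. Otherwise let all three formulas be $y$.

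Since $\Fm(x,y)$ has fewer than $\kappa$ elements, the first alternative is impossible for some $\alpha < \kappa$. For this $\alpha$, the two sides of every equation in $E^\ast$ are related by $\Om\Gamma_\alpha$. So in the reduction of $\pair{\Fm(x,y),\Gamma_\alpha}$, whose filter is non-empty, the class of $x$ satisfies $E$ for all values of the parameters. Hence $x \in \Gamma_\alpha$. It follows that the translations of (T2) and (T3) hold in $\vdash$. So do those of (T1), as they hold in every member of $\ModS(\vdash)$.

Complete the translation $\btau$ by sending the connectives $\ast_{n\alpha}$ onto the $n$-ary formulas of $\vdash$. Then $\A$ and $\A^{\btau}$ always have the same congruences, and every filter of $\vdash$ on $\A$ is a filter of $\vdash^\kappa_{\cl{PT}}$ on $\A^{\btau}$. By Lemma \ref{Lem:pairs}(iv), $\btau$ is an interpretation. If $\vdash$ is truth-equational, we also send $\top$ to a theorem and obtain ${\vdash^\kappa_{\cl{T}}} \leq {\vdash}$.

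Finally, applying this to the logics $\vdash^\nu_{\cl{PT}}$ and $\vdash^\nu_{\cl{T}}$ with $\nu < \kappa$ shows that both sequences are decreasing.
\end{proof}

\end{document}
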